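\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bk}{{\bar k}}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbb E}
\newcommand{\Iold}{\mathcal I^{\rm liu}}
\newcommand{\Oold}{\mathcal O^{\rm liu}}
\allowdisplaybreaks

\begin{document}
\title{Capacity-Distortion Regions of Multiple-Access Integrated Sensing and Communication Systems with Degraded or Informed Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two transmitters send messages over a state-dependent memoryless multiple access channel and use their echoes to estimate sensing parameters. We give inner and outer bounds on the capacity-distortion region that, for every channel, are at least as tight as those of Liu, Li, Liu, Ong, and Yener. The inner bound adds a layer on which the transmitters exchange descriptions that the receiver does not decode. The outer bound charges messages and descriptions to the same link. We then determine the region for two classes of channels, which extend Willems's feedback class and the cribbing channel. The region is single-letter when there is no Wyner--Ziv rate loss. It is given by interactive compression, for arbitrary sensing parameters, when the echoes can be generated by a public conversation. A counterexample shows that these two conditions cannot both be dropped. The earlier inner and outer bounds can both be arbitrarily far from the region. We also solve one example of Liu et al.\ and reduce the gap in their open example from $0.079$ bit to $0.005$ bit.
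\end{abstract}

\begin{IEEEkeywords}
Integrated sensing and communication, multiple access channels, generalized feedback, interactive compression, capacity-distortion region.
\end{IEEEkeywords}

\section{Introduction}
In integrated sensing and communication (ISAC), one waveform both carries data and probes the environment. When several devices share a channel, each of them also overhears the others, so the echo paths can carry sensing results from device to device. This traffic competes with the data, and one would like to know the best tradeoff.

Kobayashi, Caire, and Kramer~\cite{kck} posed the question for one transmitter, with the echo modeled as generalized feedback. Kobayashi \textit{et al.}~\cite{khkc} turned to the multiple access channel (MAC). Their inner bound uses Willems's message cooperation~\cite{wphd}, and their outer bound uses dependence balance~\cite{hw}. Ahmadipour and Wigger~\cite{aw} let each transmitter describe its echo to the other. The best bounds known to us are due to Liu, Li, Liu, Ong, and Yener~\cite{liu}. Their inner bound $\Iold$~\cite[Theorem~1]{liu} splits the descriptions into common and private parts, and it contains the MAC regions of~\cite{khkc,aw}. Their outer bound $\Oold$~\cite[Theorem~3]{liu} adds a rate-distortion constraint to that of~\cite{khkc}. They left the region open, and they singled out a binary channel whose optimal rate at distortion $0.2$ is unknown. The related studies~\cite{ckm,bl,lamb,ln} place the estimator at the receiver.

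Two features limit these bounds. In $\Iold$, every description that helps the other transmitter must also be decoded by the receiver. In $\Oold$, rates and distortions are linked only through the input distribution, so one bit on an echo link can be counted both as data and as sensing information.

\subsection{Contributions}
We remove both limitations.
\begin{itemize}
\item For every channel we give an inner bound $\mathcal I\supseteq\Iold$ and an outer bound $\mathcal O\subseteq\Oold$ (Theorems~\ref{th:in}--\ref{th:out} and Corollary~\ref{co:out}).
\item We find the \emph{exact capacity-distortion region} for channels with a degraded or an informed receiver, under either of two conditions on the echoes (Theorems~\ref{th:single} and~\ref{th:conv}). For a degraded receiver and nested observations, the region is single-letter for all sensing parameters and distortion functions (Corollary~\ref{co:nested}).
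\item We show that the improvement over each earlier bound is unbounded, and that the two conditions on the echoes cannot both be dropped. We solve \cite[Example~2]{liu} and locate the open point of \cite[Example~4]{liu} to within $0.005$ bit.
\end{itemize}
We do not determine the region of a general channel.

Several tools are borrowed. A layer meant only for a cooperating terminal appears in relay broadcast channels~\cite{lv,lk}. We combine it with the scheme of~\cite{liu}, Marton coding~\cite{marton}, and interactive compression~\cite{kaspi}, and we analyze it with likelihood encoders~\cite{yag,scp}. The converse uses auxiliary receivers~\cite{hw,gk}, the conditional independence behind Willems's converse~\cite{w82}, and future outputs as descriptions~\cite{ckm,bl}. Theorem~\ref{th:conv} also uses the simulation argument of information complexity~\cite{br}.

\subsection{Organization and Notation}
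Section~\ref{s:model} gives the model, Section~\ref{s:main} the results, and Section~\ref{s:ex} the examples. Section~\ref{s:end} concludes. The proofs are in the appendices.

\emph{Notation}: All alphabets are finite, logarithms are binary, and $h$ is the binary entropy function. The index $k$ ranges over $\{1,2\}$, and $\bk=3-k$. Bold letters denote pairs, as in $\X=(X_1,X_2)$. We call $O_k=(X_k,Z_k)$ the \emph{observation} of transmitter $k$.

\section{System Model}\label{s:model}
We use the model of~\cite{liu}. The channel state and the sensing parameters $(S,S_{T_1},S_{T_2})$ are i.i.d.\ over time. A memoryless channel $P_{YZ_1Z_2|X_1X_2S}$ produces the receiver's output $Y$ and the echoes $Z_1,Z_2$. Thus $(Y_i,\Z_i,S_{T_1,i},S_{T_2,i})$ depends on the messages and on the past only through $\X_i$.

\begin{definition}
A code of length $n$ has independent uniform messages $W_k\in[1:2^{nR_k}]$, encoders $X_{k,i}=f_{k,i}(W_k,Z_k^{i-1})$, a decoder that estimates $(W_1,W_2)$ from $Y^n$, and estimators $\hat S_{T_k}^n=g_k(O_k^n)$. Given distortion functions $d_k$, a tuple $(R_1,R_2,D_1,D_2)$ is achievable if some sequence of codes has vanishing error probability and
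\[
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\E\, d_k(S_{T_k,i},\hat S_{T_k,i})\le D_k .
\]
The closure of the set of achievable tuples is $\mathcal C$. Its section $\mathcal C(D_1,D_2)$ is the capacity-distortion region.
\end{definition}

\begin{remark}\label{r:msg}
The message $W_k$ enters the joint law only through the factor $P(w_k)\prod_i1\{x_{k,i}=f_{k,i}(w_k,z_k^{i-1})\}$. Given $O_k^n$, it is therefore independent of the other message and of all channel variables. In particular, an estimator that uses $W_k$ can be replaced by one that does not.
\end{remark}

\begin{definition}
A \emph{conversation} between random variables $\Omega_1$ and $\Omega_2$ is a finite sequence $\Pi=(\Pi_1,\dots,\Pi_t)$. Each round $\Pi_j$ has a fixed speaker $k$ and is drawn from $(\Omega_k,\Pi^{j-1})$, conditionally independently of everything else.
\end{definition}
By the chain rule, $I(\Pi;\Omega_k|\Omega_\bk)$ is the sum of $I(\Pi_j;\Omega_k|\Omega_\bk\Pi^{j-1})$ over the rounds spoken by $k$.

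\section{Main Results}\label{s:main}
\subsection{Improved Inner Bound}
Transmitter $k$ sends four layers. The cooperative layer $U$ is shared by both transmitters. The common layer $U_k$ is decoded by the other transmitter and by the receiver. The private layer $A_k$ is decoded only by the receiver. The new \emph{sensing layer} $G_k$ is decoded only by the other transmitter.

\begin{theorem}\label{th:in}
Choose a law $P_UP_{U_1A_1G_1X_1|U}P_{U_2A_2G_2X_2|U}$, pass $\X$ through the channel, and put
\[
C=(U,U_1,U_2),\qquad \Omega_k=(C,G_1,G_2,A_k,O_k).
\]
Choose a conversation $\Pi=(V_c,V_s)$ between $\Omega_1$ and $\Omega_2$, where $V_c$ is an initial segment. Draw $V_{k,p}$ from $(\Omega_k,V_c)$, and write $V_p=(V_{1,p},V_{2,p})$. Define
\begin{align*}
\gamma_k&=I(V_c;\Omega_k|\Omega_\bk),\qquad \sigma_k=I(V_s;\Omega_k|\Omega_\bk V_c),\\
\beta_k&=I(A_k;A_\bk YV_cV_{\bk,p}|C)-I(V_{k,p};\Omega_k|C\A YV_cV_{\bk,p}),\\
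\beta_{12}&=I(\A;YV_c|C)-I(V_p;\Omega_1\Omega_2|C\A YV_c),\\
\beta_0&=I(C\A;Y)-I(V_cV_p;\Omega_1\Omega_2|C\A Y).
\end{align*}
Suppose that there are splittings $R_k=R_{k,c}+R_{k,p}$ and $I(A_k;G_k|UU_k)=\mu_k+\nu_k$ into nonnegative terms such that
\begin{subequations}\label{e:in}
\begin{align}
\sigma_k+\nu_k&\le I(G_k;Z_\bk|UU_kX_\bk),\label{e:ina}\\
R_{k,c}+\gamma_k+\sigma_k+\nu_k&\le I(U_kG_k;Z_\bk|UX_\bk),\label{e:inb}\\
R_{k,p}+\mu_k&\le\beta_k,\label{e:inc}\\
R_{1,p}+R_{2,p}+\mu_1+\mu_2&\le\beta_{12},\label{e:ind}\\
R_1+R_2+\mu_1+\mu_2&\le\beta_0,\label{e:ine}
\end{align}
\end{subequations}
and functions $\hat s_k$ with $\E\,d_k(S_{T_k},\hat s_k(\Omega_k,\Pi))\le D_k$. The closure $\mathcal I$ of the set of such tuples $(R_1,R_2,D_1,D_2)$ is contained in $\mathcal C$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{a:in}.\end{IEEEproof}

\begin{remark}
The rounds $V_s$ do not appear in \eqref{e:inc}--\eqref{e:ine}. The receiver treats the layers that carry them as noise, and this can cost much less than decoding them.
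\end{remark}

\begin{theorem}\label{th:cmp}
For every channel, $\Iold\subseteq\mathcal I$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{a:cmp}.\end{IEEEproof}

\subsection{Improved Outer Bound}
\begin{definition}
An \emph{auxiliary receiver} $J$ is an additional memoryless output of the channel. It is \emph{separating} if
\begin{equation}\label{e:sep}
P(j,z_1,z_2|x_1,x_2)=a_1(j,x_1,z_1)\,a_2(j,x_2,z_2)
\end{equation}
for some nonnegative functions $a_1,a_2$. It \emph{dominates} $Y$ if $P(y|j,\mathbf x,\mathbf z)$ depends only on $(y,j)$.
\end{definition}
Any $J$ that contains $O_1$ or $O_2$ is separating. Hence every channel has a separating receiver that dominates $Y$, for example $(O_k,Y)$. For an input law $P_\X$ define
\begin{equation}\label{e:rhoJ}
\rho_k^J(D)=\min\big\{I(\hat S;Z_\bk|\X Z_kJ):\ P_{\hat S|\X\Z J},\ \E\,d_k(S_{T_k},\hat S)\le D\big\},
\end{equation}
with $\min\emptyset=\infty$. This is the description rate that transmitter $k$ needs when both transmitters know $(\X,Z_k,J)$. Call a law of the form $P_UP_{U_1X_1|U}P_{U_2X_2|U}$ \emph{layered}.

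\begin{theorem}\label{th:out}
Let $\mathcal O$ be the set of tuples for which some input law $P_\X$ has all three of the following properties. Then $\mathcal C\subseteq\mathcal O$.
\begin{enumerate}
\item[(a)] For some $P_{T|\X}$, we have $I(X_1;X_2|T)\le I(X_1;X_2|\Z T)$ and
\[
R_k\le I(X_k;Y\Z|X_\bk T),\qquad R_1+R_2\le\min\{I(\X;Y\Z|T),I(\X;Y)\}.
\]
\item[(b)] For every separating $J$, some layered law with marginal $P_\X$ satisfies
\begin{equation}\label{e:outb}
\rho_\bk^J(D_\bk)\le I(U_k;J|U),\qquad R_k\le H(X_k|UU_k).
\end{equation}
\item[(c)] For every separating $J$ that dominates $Y$, some layered law with marginal $P_\X$ satisfies
\begin{equation}\label{e:outc}
\rho_\bk^J(D_\bk)\le I(X_k;J|UU_k),\qquad R_k\le I(U_k;J|U),\qquad R_1+R_2\le I(UU_1U_2;Y).
\end{equation}
\end{enumerate}
It suffices to take $|\mathcal U|\le|\mathcal X_1||\mathcal X_2|+4$ and $|\mathcal U_k|\le|\mathcal X_k|+1$.
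\end{theorem}
\begin{IEEEproof}See Appendix~\ref{a:out}.\end{IEEEproof}

Part (a) is the dependence balance bound used in~\cite{khkc,liu}. The bound $\Oold$ consists of (a) and two sensing constraints. First, distortion $D_k$ must be attainable from $(\X,\Z)$. Second, $f_k(D_k)\le I(S_{T_k}X_\bk;Z_k|X_kQ)$, where $f_k$ is the rate-distortion function of $S_{T_k}$ and $Q$ is a time-sharing variable. Part (b) implies both.

\begin{corollary}\label{co:out}
For every channel, $\mathcal O\subseteq\Oold$.
\end{corollary}
\begin{IEEEproof}
Take $J=O_k$ in (b), and let $\hat S$ attain \eqref{e:rhoJ}. It is drawn from $(\X,\Z)$, which gives the first constraint. Also $\rho_k^J(D_k)\le I(U_\bk;Z_k|UX_k)\le I(X_\bk;Z_k|X_k)$. Since $S_{T_k}$ is independent of $\X$,
\[
f_k(D_k)\le I(S_{T_k};Z_k\hat S|\X)\le I(S_{T_k};Z_k|\X)+\rho^J_k(D_k)\le I(S_{T_k}X_\bk;Z_k|X_k).
\]
This is the second constraint with $Q$ constant.
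\end{IEEEproof}

\subsection{Exact Capacity-Distortion Regions}
\begin{definition}
Fix a separating $J$. The channel has a \emph{degraded receiver} if $J$ dominates $Y$ and
\begin{equation}\label{e:sim}
P(j|\mathbf x,z_k)\ \text{does not depend on }x_\bk,\qquad k\in\{1,2\}.
\end{equation}
It has an \emph{informed receiver} if $\X$ is a function of each $O_k$ and $\Z$ is a function of $(\X,Y)$.
\end{definition}
Condition \eqref{e:sim} says that $J$ would tell neither transmitter anything new about the other's input. The following channels have a degraded receiver.
\begin{enumerate}
\item[(D1)] $X_1$ is a function of $O_2$, and $J=O_1$ dominates $Y$. This includes Willems's class~\cite{w82} with output feedback and arbitrary additional echoes.
\item[(D2)] $Z_k=(X_\bk,Z_0,L_k)$, and $L_1,L_2,Y$ are independent given $J=(\X,Z_0)$. This is the cribbing channel~\cite{wv} with a common echo and two private echoes.
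\item[(D3)] $Z_k=(E_k,L_k)$, the law is $P(e_1|x_2)P(e_2|x_1)P(l_1|x_1)P(l_2|x_2)P(y|e_1,e_2)$, and $J=(E_1,E_2)$. Here the transmitters hear each other over noisy links.
\end{enumerate}
If in (D2) the echoes $Z_0,L_1,L_2$ are instead functions of $(\X,Y)$, with $L_1,L_2$ still independent given $J$, then the receiver is informed. This happens when the receiver knows the state and the echoes are functions of the inputs and the state.

Let $r_k$ be the rate of the descriptions sent by transmitter $k$. For a degraded receiver the constraints are
\begin{subequations}\label{e:deg}
\begin{align}
r_k&\le I(X_k;Z_\bk|UU_kX_\bk),\\
R_k+r_k&\le I(X_k;Z_\bk|UX_\bk),\\
R_1+R_2&\le I(UU_1U_2;Y).
\end{align}
\end{subequations}
For an informed receiver they are
\begin{equation}\label{e:inf}
R_k+r_k\le H(X_k|U),\qquad R_1+R_2\le I(\X;Y).
\end{equation}
Define the Wyner--Ziv function
\[
\rho_k(D)=\min\big\{I(V;Z_\bk|\X Z_k):\ P_{V|\X Z_\bk},\ \hat s,\ \E\,d_k(S_{T_k},\hat s(\X,Z_k,V))\le D\big\},
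\]
in which $|\mathcal V|\le|\mathcal Z_\bk|+1$ suffices. Always $\rho_k^J\le\rho_k$. We say that transmitter $k$ has \emph{no rate loss} if $\rho_k^J(D_k)=\rho_k(D_k)$ for every $P_\X$.

\begin{theorem}\label{th:single}
Let the receiver be degraded (respectively, informed), and let neither transmitter have a rate loss. Then $\mathcal C(D_1,D_2)$ is the set of nonnegative pairs that satisfy \eqref{e:deg} (respectively, \eqref{e:inf}) with $r_k=\rho_\bk(D_\bk)$ for some layered law. The cardinality bounds of Theorem~\ref{th:out} apply.
\end{theorem}

\begin{lemma}\label{l:loss}
Transmitter $k$ has no rate loss in each of the following cases.
\begin{enumerate}
\item[(i)] $S_{T_k}-(\X,Z_k)-(J,Z_\bk)$ is a Markov chain.
\item[(ii)] Some $K$ is a function of $(\X,Z_1)$ and also of $(\X,Z_2)$, some $L$ is a function of $(\X,Z_\bk)$, and $S_{T_k}-(\X,K,L)-(J,\Z)$ and $L-(\X,K)-(J,Z_k)$ are Markov chains.
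\item[(iii)] The distortion is Hamming, $D_k=0$, $S_{T_k}$ is a function of $(\X,Z_\bk)$, and $S_{T_k}-(\X,Z_k)-J$ is a Markov chain.
\end{enumerate}
\end{lemma}

\begin{corollary}[Nested observations]\label{co:nested}
Let $O_1$ be a function of $O_2$, and let $O_1$ dominate $Y$. For arbitrary sensing parameters and distortion functions, $\mathcal C(D_1,D_2)$ is the set of nonnegative pairs with
\begin{align*}
R_1&\le H(X_1|U), & R_2+\rho_1(D_1)&\le I(X_2;Z_1|UX_1),\\
R_1+R_2&\le I(UU_2X_1;Y), & \rho_1(D_1)&\le I(X_2;Z_1|UU_2X_1),
\end{align*}
for some $P_UP_{X_1|U}P_{U_2X_2|U}$ under which distortion $D_2$ is attainable from $O_2$.
\end{corollary}

When each transmitter needs a function of both echoes, interaction can lower the description rates. Call $J$ a \emph{public transcript} if it is a function of each $O_k$ and $P_{JZ_1Z_2|\X}$ can be realized as follows: $J$ is a conversation between $X_1$ and $X_2$, and then each $Z_k$ is drawn independently from $(X_k,J)$. Such a $J$ satisfies \eqref{e:sep} and \eqref{e:sim}. The choice of $J$ in (D2) and in its informed variant is a public transcript.

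\begin{theorem}\label{th:conv}
Let $J$ be a public transcript, and let the receiver be degraded (respectively, informed). For arbitrary sensing parameters and distortion functions, $\mathcal C$ is the closure of the set of tuples that satisfy \eqref{e:deg} (respectively, \eqref{e:inf}) with
\[
r_k=I(\Pi;Z_k|\X Z_\bk),\qquad \E\,d_k(S_{T_k},\hat s_k(\X,Z_k,\Pi))\le D_k,
\]
for some layered law, some conversation $\Pi$ between $(\X,Z_1)$ and $(\X,Z_2)$, and some functions $\hat s_k$.
\end{theorem}
The results of this subsection are proved in Appendix~\ref{a:cap}.

\begin{remark}
For an informed receiver with no rate loss, the optimal scheme is a special case of that in~\cite{liu}, and only the converse is new. For a degraded receiver both earlier bounds can be loose, as we show next.
\end{remark}

\section{Numerical Examples}\label{s:ex}
All distortions in this section are Hamming. The claims are proved in Appendix~\ref{a:ex}.

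\subsection{Both Improvements Are Unbounded}
\begin{example}\label{x:add}
Let the inputs lie in $\mathbb Z_q$, and let $S_1,S_2$ be independent and uniform on $\mathbb Z_q$. Put $Y=X_1+X_2 \bmod q$, $Z_k=(Y,S_k)$, and $S_{T_k}=S_\bk$. With $r_k=f_\bk(D_\bk)$, the capacity-distortion region is
\[
R_1+R_2\le\log q-\max\{r_1,r_2\}.
\]
The two sensing layers occupy the same time slots, so the receiver loses only the larger of their rates. In contrast, $\Iold$ requires $R_1+R_2\le\log q-r_1-r_2$, and $\Oold$ allows $R_1+R_2=\log q$. At $r_1=r_2=\frac12\log q$, each earlier bound misses the sum capacity by at least $\frac12\log q$.
\end{example}

\subsection{Two Examples of Liu et al.}
In both examples the inputs and the noise variables are binary, the noise variables are independent, and transmitter~1 attains $D_1=0$ by itself.

\begin{example}[{\cite[Example~2]{liu}}]\label{x:two}
Let $Y=(X_1\oplus S_1\oplus N,X_2\oplus S_2)$, $Z_1=(X_1\oplus S_1,X_1\oplus S_2)$, $Z_2=X_1\oplus B$, and $S_{T_k}=S_\bk$. Here $H(S_1)=H(S_2)=H(B)=\frac12$ and $H(N)=1$. The capacity-distortion region is
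\[
R_1+R_2\le\tfrac12,\qquad R_1+f_2(D_2)\le\tfrac12 .
\]
The tuple $(0,\frac12,0,0)$ lies in $\mathcal C\setminus\Iold$, and $(\frac12,0,0,0)$ lies in $\Oold\setminus\mathcal C$.
\end{example}

\begin{example}[{\cite[Example~4]{liu}}]\label{x:four}
Let $Y=(Y_1,Y_2)$ with $Y_k=X_k\oplus S_k$, and let $Z_1=X_1\oplus N$, $Z_2=(BX_1,X_2\oplus S_1)$, and $S_{T_1}=S_{T_2}=N$. The variables $S_1,S_2,N,B$ equal $1$ with probabilities $0.24$, $0.05$, $0.3$, $0.5$. The largest symmetric rate $R^*$ at $D_2=0.2$ was left open in~\cite{liu}. The bound $\Iold$ gives at most $0.380$, and $\Oold$ allows $0.459$. We obtain
\[
0.417\le R^*\le0.422 .
\]
The lower bound comes from Theorem~\ref{th:in}. The upper bound uses an argument specific to this channel.
\end{example}

\subsection{A Condition on the Echoes Is Needed}
One would like \eqref{e:deg} to describe $\mathcal C$ for every degraded receiver. This is false.
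\begin{example}\label{x:spiral}
Let $\psi$ be the function on $\{0,1,2\}^2$ with table
\[
\begin{pmatrix}1&1&2\\4&0&2\\4&3&3\end{pmatrix},
\]
known from private computation~\cite{kush}. Let $(S_1,S_2)$ have a product law that maximizes $H(\psi(S_1,S_2))$. Let $Y$ be constant, $Z_k=(\psi(\X),S_k)$, and $S_{T_1}=S_{T_2}=\psi(S_1,S_2)$. The level sets of $\psi$ are rectangles, so the receiver is degraded with $J=\psi(\X)$. Sending $X_{k,i}=S_{k,i-1}$ achieves $(0,0,0,0)$. This tuple is not in $\mathcal I$, and hence not in the regions of Theorems~\ref{th:single} and~\ref{th:conv}.
\end{example}

\section{Conclusion}\label{s:end}
A sensing layer that the receiver ignores, together with a converse in which messages and descriptions share a link, tightens both bounds of~\cite{liu}. It gives the exact region for degraded and informed receivers when there is no rate loss or the transcript is public. The general region remains undetermined, as does the exact value of $R^*$ in Example~\ref{x:four}. Example~\ref{x:spiral} shows that a general solution must go beyond the digital descriptions of Theorem~\ref{th:in}.

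\appendices
\section{Proof of Theorem~\ref{th:in}}\label{a:in}
\subsection{A Selection Lemma}
The following is a form of soft covering~\cite{yag,scp}.
\begin{lemma}\label{l:plant}
Fix $P_{E_0E_1E_2}$ and $\epsilon>0$, and put $I=I(E_1;E_2|E_0)$. Let $E_0^N$ be i.i.d. Given it, draw independent lists of $L_1$ and $L_2$ words from $P^N_{E_1|E_0}$ and $P^N_{E_2|E_0}$, where $L_1L_2\ge2^{N(I+\epsilon)}$. Select one word from each list with probability proportional to the weight
\[
w=\prod_{i=1}^N\frac{P(e_{1,i},e_{2,i}|e_{0,i})}{P(e_{1,i}|e_{0,i})P(e_{2,i}|e_{0,i})}
\]
of the pair, or uniformly if all weights vanish. Up to vanishing total variation, the result has the following \emph{planted law}. The selected indices are uniform. Given them, $E_0^N$ and the selected words are i.i.d.\ $P_{E_0E_1E_2}$, and the other words are drawn independently from $E_0^N$ as before.
\end{lemma}
\begin{IEEEproof}
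Let $\bar w$ be the average weight. Relative to the original lists with a uniform selection, the two laws have densities $w/\bar w$ and $w$. Their $L^1$ distance is $\E|1-\bar w|$. Put $w'=w1\{w\le2^{N(I+\epsilon/2)}\}$. Then $\E w=1$, and $\E w'\to1$ by the law of large numbers. Two distinct pairs share at most one word, and conditioning on that word and on $E_0^N$ shows that the product of their weights has mean $1$. Hence the average $\bar w'$ has second moment at most $1+2^{-N\epsilon/2}$. So $\bar w'\to1$ in $L^2$, and $\bar w\to1$ in $L^1$.
\end{IEEEproof}

\subsection{The Coding Scheme}
Let $\Pi$ have $t$ rounds, and call the rounds in $V_c$ \emph{common}. We use $B$ blocks of length $N$. Fix $\epsilon>0$ and put $\delta=(t+6)\epsilon$. All random choices use randomness shared by the terminals. Assume for now that each transmitter can send bits reliably at some positive rate to the other transmitter and to the receiver. We call such transmissions \emph{side links}.

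\subsubsection{Codebook Generation}
If $k$ speaks in round $j$, put $\lambda_j=I(\Pi_j;\Omega_k\Pi^{j-1}|C)$. Let $\lambda_c$ be the sum of $\lambda_j$ over the common rounds, and put $\lambda_{k,p}=I(V_{k,p};\Omega_kV_c|CA_k)$. Independently for each block, draw the following words. Their index sets are specified here and in the encoding step.
\begin{itemize}
\item Draw $U$-words from $P_U$, and under each of them $U_k$-words from $P_{U_k|U}$.
\item Under each $U_k$-word, draw $A_k$-words from $P_{A_k|UU_k}$ and $G_k$-words from $P_{G_k|UU_k}$.
\item Under each triple of $(U,U_1,U_2)$-words, draw $2^{N(\lambda_j+\epsilon)}$ words from $P_{\Pi_j|C}$ for each $j$. Assign their indices at random to $2^{NI(\Pi_j;\Omega_k|\Omega_\bk\Pi^{j-1})}$ bins.
\item Under each such triple and each of its $A_k$-words, draw $2^{N(\lambda_{k,p}+\epsilon)}$ words from $P_{V_{k,p}|CA_k}$.
\end{itemize}

\subsubsection{Encoding}
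Round $j$ of the conversation about block $b$ is sent in block $b+j$. The words of block $b$ are indexed as follows, and indices that refer to nonexistent blocks equal $1$.
\begin{itemize}
\item $U$: both common messages of block $b-1$, and the full indices of the common rounds sent in block $b-1$.
\item $U_k$: a new common message of rate $R_{k,c}$, and the bins of the common rounds that $k$ now sends. These bins have total rate $\gamma_k$.
\item $G_k$: the bins of the other rounds that $k$ now sends, of total rate $\sigma_k$, and a free index of rate $\nu_k$.
\item $A_k$: a new private message of rate $R_{k,p}$, the index of the $V_{k,p}$-word of block $b-t-1$, and a free index of rate $\mu_k+\epsilon$.
\end{itemize}
Transmitter $k$ selects the two free indices as in Lemma~\ref{l:plant} with $(E_0,E_1,E_2)=((U,U_k),A_k,G_k)$. It then draws $X_k^N$ from $P_{X_k|UU_kA_kG_k}$.

After the block, transmitter $\bk$ decodes the $U_k$- and $G_k$-words by joint typicality with $(U^N,O_\bk^N)$. It then knows $\Omega_\bk^N$. The speaker $k$ of round $j$ selects its word as in Lemma~\ref{l:plant} with $(C,\Pi_j,(\Omega_k,\Pi^{j-1}))$. Here $L_2=1$, and the second list consists of the observed sequence. The listener looks in the received bin for a word typical with its own sequence of $(\Omega_\bk,\Pi^{j-1})$. After the last round, transmitter $k$ selects its $V_{k,p}$-word in the same way with $((C,A_k),V_{k,p},(\Omega_k,V_c))$, and it applies $\hat s_k$ symbol by symbol.

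\subsubsection{Termination and Decoding}
After block $B$, the unfinished rounds are completed over the side links. The indices that blocks $B+1,\dots,B+t+1$ would have delivered to the receiver are also sent over them. This takes $O(N)$ channel uses, independently of $B$.

The receiver decodes backward. When it reaches block $b$, the later blocks have supplied the $U_k$-indices of block $b$ and the indices of its common rounds and private descriptions. It looks for $U$-, $A_1$-, and $A_2$-indices whose words $(C,\A,V_c,V_p)$ are typical with $Y^N$.

Finally, each decoder is sent an independent random hash of $N\delta$ bits of each index that it must find, and it discards candidates with a wrong hash. These hashes use the side links for $O(N\epsilon)$ channel uses per block. They allow equality in \eqref{e:in}.

\subsection{Error Analysis}
It suffices to bound the probability of each wrong decision in the system where all decisions are replaced by the true values. The indices fed into block $b$ are independent of its codebooks, so we may condition on them. Draw each list when it is first needed, and apply Lemma~\ref{l:plant} to the $t+4$ selections in turn. A new list is independent of all earlier variables given its parent words, so these variables can be adjoined to both laws in the lemma by the same kernel.

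Up to vanishing total variation, the true sequences are therefore i.i.d.\ with the law in Theorem~\ref{th:in}, and every other word is drawn independently from its parents. The true words pass all tests with probability tending to one. For the false ones we use the joint typicality lemma~\cite{ek}, with a typicality parameter so small that each exponent below loses at most $\epsilon$.

At transmitter $\bk$, a false $G_k$-word under the true $U_k$-word passes with exponent equal to the right side of \eqref{e:ina}. A pair with a false $U_k$-word passes with exponent equal to the right side of \eqref{e:inb}. The left sides are the rates of the two sets of candidates. In round $j$, a false word passes with exponent $I(\Pi_j;\Omega_\bk\Pi^{j-1}|C)$, which equals $\lambda_j$ minus the bin rate.

For the receiver, put $F_k=(A_k,V_{k,p})$. Expanding the definitions into entropies gives
\begin{subequations}\label{e:exp}
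\begin{align}
\beta_k+\lambda_{k,p}&=H(F_k|C)-H(F_k|CYV_cF_\bk),\label{e:expa}\\
\beta_{12}+\lambda_{1,p}+\lambda_{2,p}&=H(F_1|C)+H(F_2|C)-H(F_1F_2|CYV_c),\label{e:expb}\\
\beta_0+\lambda_c+\lambda_{1,p}+\lambda_{2,p}&=H(C)+\sum_{j\text{ common}}H(\Pi_j|C)+H(F_1|C)+H(F_2|C)-H(CV_cF_1F_2|Y).\label{e:expc}
\end{align}
\end{subequations}
The right sides are the exponents with which a candidate passes when, respectively, only the $A_k$-index is false, only the two $A$-indices are false, or the $U$-index is false. In the last case all its words are independent of $Y^N$. The rates of the three sets of candidates are the left sides of \eqref{e:inc}--\eqref{e:ine}, plus the same $\lambda$-terms, plus at most $(t+4)\epsilon$.

In every case the hash contributes a further factor $2^{-N\delta}$, so the union bound vanishes. With probability tending to one, all decisions are thus correct and each block has distortion at most $D_k+\epsilon$. Fix a value of the shared randomness for which this remains true, and use Remark~\ref{r:msg}. Letting $N\to\infty$, then $B\to\infty$, and then $\epsilon\to0$ proves the theorem when all side links exist.

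\subsection{Missing Side Links}
\emph{Between the transmitters.} The link from $k$ to $\bk$ exists unless $P(z_\bk|\mathbf x)$ does not depend on $x_k$. In that case \eqref{e:inb} forces $R_{k,c}=\gamma_k=\sigma_k=\nu_k=0$, so there is only one $U_k$-word and one $G_k$-word under each $U$-word. Every round spoken by $k$ has $I(\Pi_j;\Omega_k|\Omega_\bk\Pi^{j-1})=0$, and therefore
\begin{equation}\label{e:same}
P(\pi_j|\Omega_k,\Pi^{j-1})=P(\pi_j|\Omega_\bk,\Pi^{j-1})\quad\text{almost surely}.
\end{equation}
The listener can compute the same weights as the speaker and repeat its selection from the shared randomness. The link is not needed.

\emph{To the receiver.} If $P(y|\mathbf x)$ does not depend on $\mathbf x$, then \eqref{e:ine} forces $R_1=R_2=0$, and the receiver can be ignored. Otherwise we may assume by symmetry that it depends on $x_1$, so that transmitter~1 has a link. If $P(y,z_1|\mathbf x)$ depends on $x_2$, transmitter~2 also has a link: it codes for the output $(Y,Z_1)$, and transmitter~1 forwards its echoes.

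Suppose finally that $P(y,z_1|\mathbf x)$ does not depend on $x_2$. Then the link from 2 to 1 is missing, so $\mu_2=I(A_2;G_2|C)$, and by \eqref{e:same} the rounds $V_c$ can be drawn from $\Omega_1$. Hence $A_2-(C,G_2)-(A_1,Y,V_c,V_{1,p})$ is a Markov chain, and $\beta_2\le\mu_2$. By \eqref{e:inc}, $R_{2,p}=0$ and $\beta_2=\mu_2$.

Let the receiver omit $F_2$ from its test. Its two exponents are then \eqref{e:expb} and \eqref{e:expc}, each reduced by \eqref{e:expa} with $k=2$. It needs $R_{1,p}+\mu_1\le\beta_{12}-\beta_2$ and $R_1+\mu_1\le\beta_0-\beta_2$, which are \eqref{e:ind} and \eqref{e:ine}. Transmitter~1 knows every index that the receiver now uses, so no link from transmitter~2 is needed. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:cmp}}\label{a:cmp}
Take $A_k=X_k$, and let $G_k$ and $V_s$ be constant. Let $V_c=(V_{1,c},V_{2,c})$, where $(V_{k,c},V_{k,p})$ is drawn from $\Omega_k=(C,O_k)$. Put $\alpha_k=I(U_k;Z_\bk|UX_\bk)-\gamma_k$. By the chain rule, the conditions of \cite[Theorem~1]{liu} are that $\alpha_k,\beta_k,\beta_{12},\beta_0\ge0$, that
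\[
R_k\le\alpha_k+\min\{\beta_k,\beta_{12}\},\qquad R_1+R_2\le\min\{\alpha_1+\alpha_2+\beta_{12},\ \beta_0\},
\]
and that distortion $D_k$ is attained from $(O_k,U_\bk,V_{\bk,c})$. Then $R_{k,c}=\min\{R_k,\alpha_k\}$ and $\mu_k=\nu_k=0$ satisfy \eqref{e:in}. \hfill$\blacksquare$

\section{Converse Proof of Theorem~\ref{th:out}}\label{a:out}
Fix a code of length $n$. Let $Q$ be uniform on $[1:n]$ and independent of the code's variables. Symbols without a time index refer to time $Q$. Rate bounds below omit the vanishing term in Fano's inequality. Part (a) holds with $T=(Q,\Z^{Q-1})$ by the dependence balance argument of~\cite{hw,khkc}.

Let $J$ be separating. By \eqref{e:sep} the joint law factorizes, so
\begin{equation}\label{e:ci}
(W_1,O_1^m)\text{ and }(W_2,O_2^m)\text{ are independent given }J^m,\qquad 0\le m\le n.
\end{equation}
Put $U=(Q,J^{Q-1})$. For part (b), let $U_k=O_k^{Q-1}$ and let $M_k$ be constant. For part (c), let $U_k=M_k=W_k$. Both laws are layered by \eqref{e:ci}, and the outputs at time $Q$ depend on $(U,U_1,U_2)$ only through $\X$.

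\subsection{The Rates}
For (b), Remark~\ref{r:msg} gives $nR_k\le I(W_k;O_k^nJ^n)$. The same factorization shows that $(Z_{k,i},J_i)$ is independent of $W_k$ given $(O_k^{i-1},X_{k,i},J^{i-1})$. Hence
\[
nR_k\le\sum_iH(X_{k,i}|O_k^{i-1}J^{i-1})=nH(X_k|UU_k).
\]
For (c), domination makes $Y^m-J^m-(W_1,W_2,\Z^m)$ a Markov chain for every $m$. Hence $nR_k\le I(W_k;J^n)=nI(U_k;J|U)$, and
\[
n(R_1+R_2)\le\sum_iI(W_1W_2J^{i-1}Y^{i-1};Y_i)=\sum_iI(W_1W_2J^{i-1};Y_i)\le nI(UU_1U_2;Y).
\]

\subsection{The Descriptions}
In both parts put
\[
\Theta_k^i=(M_k,O_k^i),\qquad V_i=(\Theta_1^{i-1},\Theta_2^{i-1},J^{i-1},J_{i+1}^n),\qquad V=(Q,V_Q).
\]
Memorylessness and \eqref{e:ci} with $m=i$ give the first line below, and \eqref{e:ci} with $m=n$ gives the second:
\begin{align*}
H(Z_{k,i}|\X_iZ_{\bk,i}J_i)&=H(Z_{k,i}|\Theta_k^{i-1}X_{k,i}\Theta_\bk^iJ^i)=H(Z_{k,i}|\Theta_k^{i-1}X_{k,i}J^i),\\
H(Z_{k,i}|V_i\X_iZ_{\bk,i}J_i)&=H(Z_{k,i}|\Theta_k^{i-1}X_{k,i}\Theta_\bk^iJ^n)=H(Z_{k,i}|\Theta_k^{i-1}X_{k,i}J^n).
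\end{align*}
Subtracting and summing over $i$,
\begin{equation}\label{e:key}
nI(V;Z_k|\X Z_\bk J)\le\sum_iI(O_{k,i};J_{i+1}^n|\Theta_k^{i-1}J^i)=\sum_iI(O_k^{i-1};J_i|M_kJ^{i-1}).
\end{equation}
To verify the equality, sum the identity
\[
H(J_i^n|\Theta_k^{i-1}J^{i-1})-H(J_{i+1}^n|\Theta_k^iJ^i)=H(J_i|\Theta_k^{i-1}J^{i-1})+I(O_{k,i};J_{i+1}^n|\Theta_k^{i-1}J^i),
\]
whose left side telescopes to $H(J^n|M_k)$.

In part (b), the right side of \eqref{e:key} is $nI(U_k;J|U)$. In part (c), \eqref{e:ci} shows that $J_i$ is independent of $(W_k,O_k^{i-1})$ given $(X_{k,i},J^{i-1})$. The right side is then at most $nI(X_k;J|UU_k)$.

\subsection{The Distortions and the Limit}
Given $(\X_i,\Z_i,J_i)$, the sensing parameters at time $i$ are independent of $(W_1,W_2,O_1^n,O_2^n,J^n)$. In particular, $V-(\X,\Z,J)-(S_{T_1},S_{T_2})$ is a Markov chain. By \eqref{e:ci} with $m=n$, the sequence $O_k^n$ is independent of $Z_{\bk,i}$ given $(V_i,\X_i,Z_{k,i},J_i)$. Together these facts show that $O_k^n$ is independent of $S_{T_k,i}$ given the same variables.

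The Bayes estimate $\hat S=\hat s_k(V,\X,Z_k,J)$ is therefore at least as good as the estimator of the code. It is admissible in \eqref{e:rhoJ} at the distortion of the code, and $I(\hat S;Z_\bk|\X Z_kJ)\le I(V;Z_\bk|\X Z_kJ)$. With \eqref{e:key}, this proves the sensing constraints.

We now apply the support lemma~\cite{ek}. For each value of $U$, reduce $U_1$ and then $U_2$. Preserve the conditional law of $X_k$, the conditional entropy of $J$ given $U_k$, and one more entropy: that of $X_k$ given $U_k$ in (b), or that of $Y$ given $(U_1,U_2)$ in (c). This needs $|\mathcal X_k|+1$ values. Then reduce $U$, preserving $P_\X$ and at most five information terms. The alphabet of $T$ is bounded in the same way.

Finally, take codes that approach the given tuple and whose input laws converge to some $P_\X$. For each $J$, the auxiliary laws and test channels lie in compact sets. A further subsequence gives (a)--(c) with this same $P_\X$. \hfill$\blacksquare$

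\section{Proofs of the Exact Regions}\label{a:cap}
\subsection{Achievability of Theorems~\ref{th:single} and~\ref{th:conv}}
Let $\Pi$ be a conversation between $(\X,Z_1)$ and $(\X,Z_2)$. For Theorem~\ref{th:single}, let it consist of the two optimal Wyner--Ziv descriptions, so that $I(\Pi;Z_k|\X Z_\bk)=\rho_\bk(D_\bk)$. Apply Theorem~\ref{th:in} with $A_k$ and $V_{k,p}$ constant and $R_{k,p}=0$. The choice $G_k=X_k$, $V_s=\Pi$ turns \eqref{e:in} into \eqref{e:deg}. For an informed receiver take $U_k=X_k$, $G_k$ constant, and $V_c=\Pi$. Then $\beta_0=I(\X;Y)$, because $(\X,Y)$ determines $\Z$, and \eqref{e:in} becomes \eqref{e:inf}.

\subsection{Converse of Theorem~\ref{th:single}}
For a layered law, \eqref{e:sim} gives
\begin{align*}
I(U_k;J|U)&\le I(U_k;JZ_\bk|UX_\bk)=I(U_k;Z_\bk|UX_\bk),\\
I(X_k;J|UU_k)&\le I(X_k;JZ_\bk|UU_kX_\bk)=I(X_k;Z_\bk|UU_kX_\bk).
\end{align*}
The right sides add up to $I(X_k;Z_\bk|UX_\bk)$, so \eqref{e:outc} implies \eqref{e:deg}. Also $I(U_k;J|U)\le I(U_k;X_k|U)$, so \eqref{e:outb} and part (a) imply \eqref{e:inf}.

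\subsection{Converse of Theorem~\ref{th:conv}}
Now $J$ is a function of each $O_k$. Appendix~\ref{a:out} and the inequalities just proved show that every code satisfies the asserted constraints, up to the Fano terms, with $V$ in place of $\Pi$. It remains to show that $V$ can be generated by a conversation between $(\X,Z_1)$ and $(\X,Z_2)$.

Party~1 draws $(Q,\Theta_1^{Q-1},\Theta_2^{Q-1},J^{Q-1})$ from its conditional law given $\X$ and announces it. This gives the correct joint law because the channel is memoryless. Party $k$ now knows $\Theta_k^Q$, and it privately draws $W_k$ from its law given $\Theta_k^Q$. This is correct by the factorization in Remark~\ref{r:msg}. The parties then run the code from time $Q+1$ to time $n$. They realize each channel use by the conversation that produces $J$, and they draw their echoes privately. The transcript, padded to a fixed length, is $V$.

The probability of a partial transcript and of the private draws is a product of one factor for each party. Hence the law of each round, given the earlier rounds and both parties' inputs, depends only on the earlier rounds and the speaker's input. So $V$ is a conversation.

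\subsection{Proofs of Lemma~\ref{l:loss} and Corollary~\ref{co:nested}}
In case (i), both functions are $0$ if $D_k$ is attainable from $(\X,Z_k)$, and both are infinite otherwise. In case (iii), both equal $H(S_{T_k}|\X Z_k)$. In case (ii), let $\hat S$ attain \eqref{e:rhoJ}. The second Markov chain gives
\[
\rho_k^J(D_k)\ge I(\hat S;L|\X Z_kJ)=I(\hat SZ_kJ;L|\X K)\ge I(\hat S;L|\X K).
\]
Draw $V$ from $P_{\hat S|\X KL}$ and use it as the estimate. By the first Markov chain it has the same distortion as $\hat S$. Moreover, $I(V;Z_\bk|\X Z_k)\le I(V;L|\X K)=I(\hat S;L|\X K)$.

In Corollary~\ref{co:nested}, the channel is of type (D1). Transmitter~2 satisfies (i), and transmitter~1 satisfies (ii) with $K=Z_1$ and $L=Z_2$. Thus Theorem~\ref{th:single} applies with $r_1\in\{0,\infty\}$. When $r_1=0$, replacing $U_1$ by $X_1$ can only enlarge \eqref{e:deg}. \hfill$\blacksquare$

\section{Proofs of the Examples}\label{a:ex}
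\subsection{The Earlier Bounds in Examples~\ref{x:add}--\ref{x:four}}
In the notation of Appendix~\ref{a:cmp}, the constraint $R_1+R_2\le\beta_0$ of $\Iold$ implies
\begin{equation}\label{e:old}
R_1+R_2\le I(\X;Y)-I(V_{1,c};Z_1|C\X Y)-I(V_{2,c};Z_2|C\X YV_{1,c}).
\end{equation}
In each example, $S_{T_2}$ is a function of $O_1$ and is independent of $(C,\X,Y)$. Also, $Z_2$ is a function of $(\X,Y)$ and of a noise variable that is independent of $(C,\X,Y,Z_1,V_{1,c})$. Hence
\[
f_2(D_2)\le I(S_{T_2};C\X YZ_2V_{1,c})=I(S_{T_2};V_{1,c}|C\X Y)\le I(V_{1,c};Z_1|C\X Y).
\]
In Example~\ref{x:add}, the pairs $(S_k,V_{k,c})$ are independent given $(C,\X)$, so the last term of \eqref{e:old} is likewise at least $f_1(D_1)$. This proves the claims about $\Iold$. In Example~\ref{x:four} it gives $2R\le2-h(0.24)-h(0.05)-h(0.3)+h(0.2)<0.760$.

The claims about $\Oold$ follow by taking independent uniform inputs and constant $T$ and $Q$. Both parameters are functions of $(\X,\Z)$. The term $I(S_{T_2}X_1;Z_2|X_2)$ equals $\log q$, $\frac12$, and $h(\frac14)-\frac12>0.31$ in the three examples, which is at least $f_2(D_2)$ in each case.

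\subsection{Example~\ref{x:add}}
Theorem~\ref{th:single} applies with $J=\X$, by Lemma~\ref{l:loss}(ii) with $K$ constant and $L=S_\bk$. In \eqref{e:deg} we have $r_k\le H(X_k|UU_k)\le H(Y|UU_1U_2)$, which gives the converse. For achievability, let the inputs be uniform and independent of each other and of $U$. Let $U$ specify two nested events of probabilities $r_k/\log q$. Take $U_k$ constant on the $k$th event and $U_k=X_k$ elsewhere.

\subsection{Example~\ref{x:two}}
Use Theorem~\ref{th:out}(c) with $J=(O_2,Y)$. Since $S_1$ is independent of $(\X,Z_2,Y)$, we have $\rho_2^J\ge f_2$. Thus $R_1+f_2(D_2)\le I(X_1;Z_2Y|UX_2)\le\frac12$, and $R_1+R_2\le I(\X;Y)\le\frac12$.

For achievability, let $U\sim\mathrm{Bern}(2R_1)$ and the two uniform inputs be independent. Take $U_1=UX_1$, $G_1=X_1$, and $A_2=X_2$. Let $V_s$ be an optimal description of $S_1$, and let the other auxiliary variables be constant. Then $R_{1,c}=R_1$ and $R_{2,p}=R_2$ satisfy \eqref{e:in}.

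\subsection{Example~\ref{x:four}}
Put $E=BX_1$, $r=h(0.3)-h(0.2)\approx0.15936$, and $c=1-h(0.05)\approx0.71360$. For $X_1\sim\mathrm{Bern}(p)$,
\[
I(X_1;E)=\zeta(p):=h(p/2)-p,\qquad I(X_1;Y_1)=\eta(p):=h(0.24+0.52p)-h(0.24).
\]

\emph{Lower bound.} Let $U_1\sim\mathrm{Bern}(0.43)$. Let $X_1$ be $\mathrm{Bern}(0.22)$ if $U_1=0$ and $\mathrm{Bern}(0.75)$ if $U_1=1$, so that $p=0.4479$. Take $A_1=U_1X_1$, $G_1=(1-U_1)X_1$, $A_2=X_2$ uniform, and $V_{2,p}=U_1S_1$. Let $V_s$ be an optimal description of $N$, and let the other auxiliary variables be constant. Then $\sigma_1=r$, $\mu_k=\nu_k=0$, and $V_{2,p}$ is a function of $(U_1,A_1,Y_1)$. The nonzero right sides of \eqref{e:in} are
\begin{align*}
I(G_1;Z_2|U_1X_2)&=0.57\zeta(0.22)>0.1595, & \beta_2&=c,\\
I(U_1G_1;Z_2|X_2)&=\zeta(p)-0.43\zeta(0.75)>0.231, & \beta_{12}&=c+0.43\eta(0.75)>0.780,\\
\beta_1&=0.43h(0.75)>0.348, & \beta_0&=c+\eta(p)-0.57\eta(0.22)>0.8349.
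\end{align*}
So $R_{1,c}=0.070$, $R_{1,p}=0.347$, and $R_{2,p}=0.417$ are feasible.

\emph{Upper bound.} We omit $o(n)$ terms. The input $X_1^n$ is a function of $(W_1,N^n)$, and $S_2^n$ is independent of $(W_1,W_2,X_2^n,Y_1^n)$. Hence $2nR\le I(W_1;Y_1^n)+nc$. Transmitter~2 knows only $(W_2,S_1^n,E^n)$, and $(W_2,S_1^n)$ is independent of $(N^n,E^n)$. Hence $nr\le I(N^n;E^n)\le I(X_1^n;E^n|W_1)$.

Put $V_i=(W_1,Y_1^{i-1},E_{i+1}^n)$. By Csisz\'ar's sum identity~\cite{ek},
\[
\Delta:=\sum_iI(E_{i+1}^n;Y_{1,i}|W_1Y_1^{i-1})=\sum_iI(Y_1^{i-1};E_i|W_1E_{i+1}^n)\ge0 .
\]
The chain rule gives $I(W_1;Y_1^n)\le\sum_iI(V_i;Y_{1,i})-\Delta$ and $I(X_1^n;E^n|W_1)\le\sum_iI(X_{1,i};E_i|V_i)+\Delta$. With $\phi=\frac23\zeta-\eta$, $p_V=P(X_1=1|V)$, and $p=\E p_V$, it follows that
\begin{equation}\label{e:env}
2R-c+\tfrac23r\le\sup_{P_{VX_1}}\big[I(V;Y_1)+\tfrac23I(X_1;E|V)\big]=\sup_{P_{VX_1}}\big[\eta(p)+\E\,\phi(p_V)\big].
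\end{equation}

The second derivative $\phi''(p)$ has the sign of $0.2704\,p(2-p)-\frac23\big(0.1824+0.2704\,p(1-p)\big)$. This expression increases on $[0,1]$ and is negative at $p=\frac16$. So $\phi$ is first concave and then convex, and $\frac16$ lies in the concave part. We have $\phi(\frac16)\approx0.04832$ and $\phi'(\frac16)\approx-0.05614$. The tangent at $\frac16$ exceeds $\phi(1)=0$ at $p=1$, so it lies above $\phi$ on $[0,1]$. Thus $\phi(p)\le0.058-0.056p$.

Pinsker's inequality gives $\eta(p)\le0.205-0.78(p-\frac12)^2$. The right side of \eqref{e:env} is therefore below $0.2361$, and $2R<0.8435$.

\subsection{Example~\ref{x:spiral}}
Write $S=(S_1,S_2)$, $\Psi=\psi(S)$, and $H^*=H(\Psi)$. The uniform law gives more than $2$ bits, while deleting a row or a column leaves only four values of $\psi$. So $P_S$ has full support.

Take any choice of variables in Theorem~\ref{th:in}. Let $E$ collect all components of $(\Omega_1,\Omega_2)$ other than $S$. Then $E$ is independent of $S$, and given $E$ the sequence $\Pi$ is a conversation between $S_1$ and $S_2$. By \eqref{e:inb}, and because $I(X_1;X_2|JU)=0$,
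\[
I(\Pi;S|E)\le\sum_kI(\Pi;\Omega_k|\Omega_\bk)\le\sum_kI(X_k;J|UX_\bk)=H(J|U)\le H^*.
\]
Suppose that $D_1,D_2\to0$ along a sequence of such choices. The two estimates are independent given $(\Pi,E)$, and both equal $\Psi$ with probability tending to one. Fano's inequality gives $H(\Psi|\Pi E)\to0$, and hence
\begin{equation}\label{e:leak}
I(\Pi;S|E\Psi)=I(\Pi;S|E)-H^*+H(\Psi|\Pi E)\to0 .
\end{equation}

We finish with a stopping argument as in~\cite{mpr}. Given $E$ and the rounds so far, the posterior of $S$ is proportional to $P_S(s)a_1(s_1)a_2(s_2)$, and each round changes only one factor. Call $\max a_k/\min a_k$ the spread of $a_k$. Stop at the first round at which a spread is at least $2$. If this never happens, the final posterior has all its entries bounded away from zero. Since $H(\Psi|\Pi E)\to0$, stopping occurs with probability tending to one.

A stopped posterior $P'$ lies in the compact set where one spread is at least $2$ and the other is at most $2$. On this set the divergence $D(P'_{S|\Psi}\|P_{S|\Psi}|P'_\Psi)$ is continuous, and it is positive. Indeed, if it vanished with $a_2>0$, the level sets $\{0,1\}\times\{2\}$ and $\{1,2\}\times\{0\}$ would force $a_1$ to be constant. The case $a_1>0$ is symmetric. So the divergence is bounded below on this set by a positive constant. By data processing, its expected value is at most $I(\Pi;S|E\Psi)$, which contradicts \eqref{e:leak}. \hfill$\blacksquare$

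\end{document}
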